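\documentclass[11pt, reqno]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lb}{\overline{\mathcal{L}}_\theta}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Ev}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Recurrence, transience and sharp tails in the degenerately-damped stochastic Lorenz system}
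\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the long-time behavior of the Lorenz '63 system with additive noise when the damping coefficient $\beta$ of the vertical temperature mode is zero or negative, for every choice of the three noise intensities $\gamma_i$. If $\beta=0$ and the convection variable is forced, the system converges to equilibrium exponentially fast, and we compute the exact decay rate of the stationary tails. If $\beta=0$ and the convection variable is not forced, the system is null recurrent when $\sigma\gamma_2\le(1+\sigma)\gamma_3$ and transient otherwise. If $\beta<0$, it is transient outside of one explicit family of parameters, for which there is a unique steady state. The proofs use Lyapunov functions built from exact polynomial identities and from averaging at high energy.

\medskip
\noindent{\scriptsize {\bf Keywords:} Lorenz '63 System, Degenerate Damping, Exponential Ergodicity, Null Recurrence, Transience, Lyapunov Functions\\
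{\bf MSC2020:} 60H10, 37H30, 37A25, 60J60}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the behavior at large times of the solution $X_t=(x_t,y_t,z_t)$ of
\begin{equation}\label{eq:lor}
\begin{aligned}
dx&=\sigma(y-x)\,dt+\sqrt{2\gamma_1}\,dB_1,\\
dy&=(x(\rho-z)-y)\,dt+\sqrt{2\gamma_2}\,dB_2,\\
dz&=(xy-\beta z)\,dt+\sqrt{2\gamma_3}\,dB_3,
\end{aligned}
\end{equation}
driven by independent standard Brownian motions $B_i$. Throughout,
\begin{equation}\label{eq:par}
\sigma>0,\qquad \rho\ge0,\qquad \beta\le0,\qquad \gamma_1,\gamma_2,\gamma_3\ge0,\qquad \gamma_1+\gamma_2+\gamma_3>0 .
\end{equation}
In Lorenz's model of convection \cite{Lor} one has $\beta>0$, and all three variables are damped. Under \eqref{eq:par}, energy placed in $z$ can be removed only after the nonlinearity has moved it to $x$ and $y$. We determine when this transfer is strong enough to keep the solution from escaping.

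\subsection*{Previous Literature}
The range \eqref{eq:par} was studied by F\"oldes, Glatt-Holtz and Herzog \cite{FGH}, who also explain its origin in turbulent convection. They proved that for $\beta=0$ an invariant probability measure exists exactly when $\gamma_1>0$, and that it is then unique. For $\beta<0$ they showed that expected return times to compact sets can be infinite. This rules out invariant probability measures provided that $\gamma_1>0$ and $\gamma_2+\gamma_3>0$. The other noise configurations with $\beta<0$ were left open. Their theorem gives no rate of convergence and no tail estimate, and it does not distinguish null recurrence from transience. Their approach was carried over to the Lorenz--Stenflo system in \cite{ZZ}.

General existence criteria for partially damped equations with a conservative quadratic nonlinearity were later found by Bedrossian and Liss \cite{BL} and by Bedrossian, Blumenthal, Callis and Liss \cite{BBCL}; see also \cite{HM24} for randomly split models. The criteria of \cite{BL,BBCL} give polynomial moments. It is remarked in \cite{BL} that exponential moments probably hold in many cases, and that Williamson \cite{Wil} obtained them for a different three-dimensional model. For $\beta>0$, geometric ergodicity of \eqref{eq:lor} under hypoelliptic forcing is covered by the methods of \cite{MSH}. The case of $\beta>0$ with noise in $z$ alone is treated in \cite{CZH} and, more recently, in \cite{HS,BHT}.

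Our closest methodological precedent is Hairer's study \cite{Hai} of two oscillators coupled to heat baths. There, Lyapunov functions corrected for fast oscillations give sharp existence thresholds and tail estimates; see also \cite{CEP}. We borrow this use of correctors. The reduction of the Lorenz equations at high energy to a pendulum or a Duffing oscillator, and averaging over its orbits, are classical in the deterministic theory at large $\rho$ \cite{Rob,Spa,Fow}.

\subsection*{Statement of the Main Results}
The first part of the following question was posed in \cite{FGH}.

\begin{Question}\label{q}
For which parameters in \eqref{eq:par} does \eqref{eq:lor} have an invariant probability measure? If there is one, how fast is it approached and how heavy are its tails? If there is none, does the solution still return to bounded sets?
\end{Question}

We call \eqref{eq:lor} \emph{transient} if $|X_t|\to\infty$ almost surely from every initial condition. We call it \emph{recurrent} if some compact set is almost surely visited at arbitrarily large times from every initial condition. It is \emph{null recurrent} if it is recurrent and has no invariant probability measure. Let $\Pt_t$ be the Markov semigroup, and set
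\[
\mu_0=\mathcal N(0,\gamma_1/\sigma)\otimes\delta_0\otimes\delta_\rho .
\]
For $\gamma_1,\gamma_3>0$, let $\theta_*$ be the unique positive root of
\begin{equation}\label{eq:cubic}
\sigma\gamma_3\theta\,(\gamma_3\theta^2+1+\sigma)=\gamma_1 .
\end{equation}
For $\gamma_3=0$, set $\theta_*=\infty$.

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:par}.
\begin{itemize}
\item[(i)] Let $\beta=0$ and $\gamma_1>0$. Then the unique invariant probability measure $\mu$ is approached exponentially fast, in the following sense. If $\gamma_2+\gamma_3>0$ and $0<\theta<\theta'<\theta_*$, then $\int e^{\theta|X|}d\mu<\infty$, and there are $c,C>0$ such that
\begin{equation}\label{eq:mix}
\Big|\Pt_tf(X)-\int f\,d\mu\Big|\le Ce^{\theta'|X|+x^2}e^{-ct}
\end{equation}
for all $X=(x,y,z)$, $t\geq0$ and measurable $f$ with $|f|\le e^{\theta|\cdot|}$. If $\gamma_2=\gamma_3=0$, then $\mu=\mu_0$, and for each $X$ the $2$-Wasserstein distance from $\Pt_t(X,\cdot)$ to $\mu_0$ decays exponentially.

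\item[(ii)] Let $\beta=0$ and $\gamma_1=0$. Then \eqref{eq:lor} is
\[
\text{null recurrent if }\ \sigma\gamma_2\le(1+\sigma)\gamma_3,\qquad\quad \text{transient if }\ \sigma\gamma_2>(1+\sigma)\gamma_3 .
\]
In the recurrent case with $\gamma_2>0$, every nonempty open set is almost surely visited at arbitrarily large times.

\item[(iii)] Let $\beta<0$. Then \eqref{eq:lor} is transient unless $\rho=\gamma_2=\gamma_3=0$. In that exceptional case, $\mu_0$ is its only invariant probability measure. Moreover, the event
\begin{equation}\label{eq:axis}
\lim_{t\to\infty}e^{-|\beta|t}(x_t^2,y_t,z_t)=(0,0,W)\quad\text{for some }W\in(0,\infty)
\end{equation}
has positive probability from every initial condition, apart from points of the $x$-axis in the exceptional case.
\end{itemize}
In particular, an invariant probability measure exists if and only if either $\beta=0<\gamma_1$, or $\beta<0$ and $\rho=\gamma_2=\gamma_3=0$. It is always unique.
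\end{Theorem}

The threshold $\theta_*$ in (i) is optimal.

\begin{Theorem}\label{thm:tails}
Let $\beta=0$ and $\gamma_1>0$, and let $\mu$ be the invariant probability measure.
\begin{itemize}
\item[(a)] If $\gamma_3>0$, then
\[
\lim_{R\to\infty}\frac1R\log\mu(|X|>R)=\lim_{R\to\infty}\frac1R\log\mu(z>R)=-\theta_* .
\]
\item[(b)] If $\gamma_3=0<\gamma_2$, then $\int e^{\alpha(y^2+(z-\rho)^2)}d\mu<\infty$ if and only if $\alpha<1/(2\gamma_2)$.
\end{itemize}
\end{Theorem}

It is natural to guess that \eqref{eq:axis} holds almost surely whenever $\beta<0$ and the noise is nondegenerate. This is false: at small Prandtl number there is a second route to infinity.

\begin{Theorem}\label{thm:second}
For each $\sigma\in(0,1/3)$ there is $b_0\in(0,2-6\sigma)$ with the following property; if $\sigma<1/6$, one can take $b_0=1$. Assume \eqref{eq:par} and $b_0<|\beta|<2-6\sigma$. Then, from a nonempty open set of initial conditions, with positive probability
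\begin{equation}\label{eq:second}
\liminf_{t\to\infty}\frac{\log x_t}{t}>0,\qquad \limsup_{t\to\infty}z_t=+\infty,\qquad \liminf_{t\to\infty}z_t=-\infty .
\end{equation}
If $\gamma_1>0$ and $\gamma_2+\gamma_3>0$, this holds from every initial condition.
\end{Theorem}

\begin{Remark}
Formal averaging suggests that for $\sigma\ge1/3$ and nondegenerate noise the event \eqref{eq:axis} does have probability one. We do not prove this. It concerns only the manner of escape, since escape itself is settled by Theorem~\ref{thm:main}.
\end{Remark}

\subsection*{Overview of the Analysis}
At high energy \eqref{eq:lor} is close to a pendulum. The positive $z$-axis corresponds to the stable equilibria and the negative $z$-axis to the unstable ones.

For (i) we average over small oscillations about the positive axis. The pendulum energy then becomes a square-root diffusion which drags $z$ downwards, and \eqref{eq:cubic} is the condition that an explicit eigenvalue of the averaged generator vanish. This one computation gives both a supersolution and a subsolution, and hence matching tail bounds. A logarithmic corrector handles the negative axis.

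For (ii) we find a coercive polynomial $S$, comparable to $z^2$ near the axis, for which the generator $\LL$ satisfies the exact identity
\[
\LL S=2\gamma_3+\frac{2\sigma\gamma_2}{1+\sigma}-\frac{x^4}{\sigma(1+\sigma)} .
\]
Heuristically, the last term is negligible for large positive $z$, and $\sqrt S$ behaves like a Bessel process of dimension $1+\sigma\gamma_2/((1+\sigma)\gamma_3)$. The threshold in (ii) corresponds to dimension two. Because the identity is exact, it also decides the critical case.

For (iii) we start from the function $2\sigma z-x^2$ used in \cite{FGH}. We show that the solution escapes with probability at least $1/2$ once this function is large. A zero--one argument then gives almost sure transience, with no need for hypoellipticity.

\subsection*{Organization}
Section~\ref{sec:tools} contains the probabilistic tools, and Section~\ref{sec:alg} the basic identities and control arguments. Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:tails} are proved in Section~\ref{sec:erg}, and Theorem~\ref{thm:main}(ii) in Section~\ref{sec:rec}. Section~\ref{sec:neg} proves Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:second}.

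\section{Methodological Foundations: Lyapunov Functions and a Zero--One Law}\label{sec:tools}

Set
\[
a=1+\sigma,\qquad b=-\beta\ge0,\qquad \nu=\gamma_1/\sigma,\qquad w=z-\rho .
\]
The generator of \eqref{eq:lor} is
\[
\LL=\sigma(y-x)\partial_x-(xw+y)\partial_y+(xy+b(w+\rho))\partial_w+\gamma_1\partial_x^2+\gamma_2\partial_y^2+\gamma_3\partial_w^2 .
\]
Write $\Gamma(f,g)=\gamma_1f_xg_x+\gamma_2f_yg_y+\gamma_3f_wg_w$ and $\Gamma(f)=\Gamma(f,f)$. Then
\[
\LL(fg)=f\LL g+g\LL f+2\Gamma(f,g),\qquad \LL F(f)=F'(f)\LL f+F''(f)\Gamma(f).
\]
In particular $\LL e^U=\QQ(U)e^U$, where $\QQ(U):=\LL U+\Gamma(U)$ is convex in $U$. The letters $c,C$ denote positive constants that may change from line to line. We fix a smooth $\eta:\RR\to[0,1]$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$.

We use two facts from \cite[Proposition 3.1]{FGH}. First, solutions of \eqref{eq:lor} never explode. Second, if $\gamma_1>0$ and $\gamma_2+\gamma_3>0$, then for $t>0$ the transition probabilities have smooth densities and full support. In that case compact sets are petite for the time-one chain, and \cite[Theorem 6.1]{MT} gives the following.

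\begin{Proposition}\label{prop:harris}
Let $\gamma_1>0$ and $\gamma_2+\gamma_3>0$. Suppose that $V\in C^2(\RR^3;[1,\infty))$ tends to infinity with $|X|$, and that $\LL V\le-cV$ outside a compact set. Then there is a unique invariant probability measure $\mu$. It has full support, $\int V d\mu<\infty$, and for some $c',C>0$,
\[
\sup_{|f|\le V}\Big|\Pt_tf(X)-\int f\,d\mu\Big|\le CV(X)e^{-c't}.
\]
\end{Proposition}

By It\^o's formula, $\int\LL F\,d\mu=0$ whenever $\mu$ is an invariant probability measure, $F\in C^2$, and both $F$ and $\LL F$ are bounded. The next lemma is It\^o's formula combined with the convergence theorem for nonnegative supermartingales; see \cite{Kha}.

\begin{Lemma}\label{lem:super}
Let $\DD\subset\RR^3$ be closed, let $X_0\in\DD$, and let $\tau$ be the hitting time of $\partial\DD$. Suppose that $\Phi$ is $C^2$ near $\DD$, with $\Phi\ge0$ and $\LL\Phi\le0$ on $\DD$.
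\begin{itemize}
\item[(a)] If $\Phi\ge\delta>0$ on $\partial\DD$, then $\PP(\tau<\infty)\le\Phi(X_0)/\delta$.
\item[(b)] Almost surely on $\{\tau=\infty\}$, $\Phi(X_t)$ has a finite limit and $\int_0^\infty|\LL\Phi(X_t)|\,dt<\infty$.
\item[(c)] If $\LL\Phi\le-c\Phi$ on $\DD$, then $\sup_te^{ct}\Phi(X_t)<\infty$ almost surely on $\{\tau=\infty\}$.
\end{itemize}
\end{Lemma}

An open set $\OO$ is \emph{accessible} from $X$ if $\Pt_t(X,\OO)>0$ for some $t\ge0$. The following standard consequence of L\'evy's zero--one law upgrades statements of positive probability to almost sure ones.

\begin{Lemma}\label{lem:01}
Let $\Ev$ be a measurable set of paths which contains a path whenever it contains one of its time shifts. Let $\OO$ be open, with $\inf_{Y\in\OO}\PP_Y(\Ev)>0$. Suppose that $\OO$ is accessible from every point of a compact set $\KK$. Then $\inf_{Y\in\KK}\PP_Y(\Ev)>0$. Moreover, from any initial condition, almost surely either $\Ev$ occurs or $X_t\notin\KK$ for all large $t$.
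\end{Lemma}

\begin{proof}
The Markov property gives $\PP_Y(\Ev)\ge c\,\Pt_t(Y,\OO)$ for all $t$. Solutions depend continuously on their initial data, so the right side is lower semicontinuous in $Y$. Compactness now gives $c':=\inf_{\KK}\PP_Y(\Ev)>0$.

Let $T_j=\inf\{t\ge j:X_t\in\KK\}$. By the strong Markov property, $\PP(\Ev\,|\,\mathcal F_{T_j})\ge c'$ on $\{T_j<\infty\}$. These conditional probabilities converge almost surely to $\mathbf 1_\Ev$. Hence $\Ev$ occurs almost surely on $\bigcap_j\{T_j<\infty\}$.
\end{proof}

\section{Algebraic Identities and Accessibility}\label{sec:alg}

Define
\begin{equation}\label{eq:vars}
\zeta=\frac{x^2}{2\sigma},\qquad v=y+\frac x\sigma,\qquad n=w+1-\zeta,\qquad G=v^2+2n\zeta+\zeta^2 .
\end{equation}
The function $n$ is an affine function of $2\sigma z-x^2$, and $G$ is the energy of the Duffing oscillator $(x,v)$ at frozen $n$. With $c_0=b(\rho-1)-\nu$, direct differentiation gives
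\begin{gather}
\LL x=\sigma v-ax,\qquad \LL v=-x(n+\zeta),\qquad \LL\zeta=xv-2a\zeta+\nu,\label{eq:Lxv}\\
\LL n=bn+(2\sigma+b)\zeta+c_0,\qquad \Gamma(n)=2\nu\zeta+\gamma_3 .\label{eq:Ln}
\end{gather}
Also $\Gamma(\zeta)=-\Gamma(n,\zeta)=2\nu\zeta$ and $\Gamma(v)=\gamma_2+\nu/\sigma$. The product rule therefore yields
\begin{equation}\label{eq:LG}
\LL G=(2b-4a)n\zeta+(2b-4)\zeta^2+2\gamma_2+2\nu/\sigma+2\nu n+2(c_0-\nu)\zeta .
\end{equation}
On $\{n>0\}$ we will often use
\begin{equation}\label{eq:elem}
v^2\le G,\qquad \zeta\le \frac G{2n},\qquad |xv|\le\sqrt{\sigma/n}\;G .
\end{equation}

\begin{Lemma}\label{lem:acc}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that $\gamma_2>0$. An open set containing $(0,0,z)$ for all large $z$ is accessible from every point.
\item[(b)] Suppose that $\gamma_2,\gamma_3>0$. Every nonempty open set is accessible from every point.
\item[(c)] Suppose that $b>0$. Each set $\{n>K\}$ is accessible from $X_0$, unless $\rho=\gamma_2=\gamma_3=0$ and $y_0=z_0=0$.
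\end{itemize}
\end{Lemma}

\begin{proof}
The noise is additive, so the solution depends continuously on the driving path. It therefore suffices to reach the set in question when the noises present are replaced by piecewise continuous controls.

(a) Take any smooth path $x$ on $[0,1]$ with $x(0)=x_0$, $\dot x(0)=\sigma(y_0-x_0)$ and $x(1)=\dot x(1)=0$. A control in the second equation realizes $y=x+\dot x/\sigma$. With the other controls equal to zero,
\[
\dot n=bn+(2\sigma+b)\zeta+b(\rho-1).
\]
Taking $\int_0^1x^2dt$ large, we end at a point $(0,0,z)$ with $z$ as large as we wish.

(b) Argue in the same way, now prescribing $x(1)$, $\dot x(1)$ and the path of $z$ freely.

(c) If $\gamma_2>0$, use (a). If $\gamma_3>0$, move $z$ linearly to a large value in a time so short that $x$ changes by at most $1$.

In the remaining case $\gamma_1>0$, and we may prescribe the path of $x$. Let $q_0=(y_0^2+w_0^2)^{1/2}$. The terms $-xw\partial_y+xy\partial_w$ rotate $(y,w)$ with angular velocity $x$. Choose $x$ on $[0,\delta]$ so that $x(\delta)=0$, so that $\int_0^\delta|x|\,dt$ is bounded as $\delta\to0$, and so that $\int_0^\delta x\,dt$ is an angle which takes $(y_0,w_0)$ to $(0,q_0)$. Then $z(\delta)\to\rho+q_0$ as $\delta\to0$. This limit is positive unless $\rho=y_0=z_0=0$. Fix $\delta$ with $z(\delta)>0$ and keep $x=0$ afterwards. Then $\dot z=bz$, so $n\to\infty$.
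\end{proof}

\section{Exponential Ergodicity in the Absence of Damping}\label{sec:erg}

In this section $\beta=0$ and $\gamma_1>0$. Put
\[
r=\sqrt{1+y^2+w^2},\qquad \En=r-w+\zeta>0,\qquad D=x^2+y^2/r .
\]
Here $\En$ is the pendulum energy and $D$ is its rate of dissipation. Since $\En=r+1-n$, we have on all of $\RR^3$
\begin{equation}\label{eq:LrE}
\LL r=-\frac{y^2}{r}+O(r^{-1}),\qquad \LL\En=\nu-D+O(r^{-1}),\qquad \nabla\En=\Big(\frac x\sigma,\frac yr,\frac wr-1\Big).
\end{equation}

For $\theta>0$, let $\kappa=\kappa(\theta)$ be the positive root of $\nu\kappa^2+a\kappa=\theta$, and set
\[
\Lambda(\theta)=\nu\kappa-\gamma_3\theta^2 .
\]
The function $\kappa\mapsto\nu\kappa^2+a\kappa$ is increasing, so $\Lambda(\theta)$ has the sign of $\nu-a\gamma_3\theta-\gamma_3^2\theta^3$. Thus $\Lambda(\theta)>0$ for $\theta<\theta_*$, and $\Lambda(\theta)<0$ for $\theta>\theta_*$. If $\gamma_3=0$, then $\Lambda(\theta)\to\infty$ as $\theta\to\infty$.

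The main result of the section is the following.

\begin{Proposition}\label{prop:V}
Let $0<\theta<\theta_*$, $0<\Lambda<\Lambda(\theta)$ and $0<\varepsilon\le\sigma^2/(2\gamma_1)$. There is a smooth $V\ge1$ such that $\LL V\le-\Lambda V$ outside a compact set, and
\begin{equation}\label{eq:Vbounds}
ce^{\theta r+\varepsilon\zeta/2}\le V\le Ce^{\theta r+\varepsilon\En}.
\end{equation}
\end{Proposition}

\subsection{Averaging near the Positive Axis}
For $g\in C^\infty([0,\infty))$, regarded as a function of $\En$, define
\begin{gather*}
\Lb g=\nu\En g''+(\nu-a\En)g'+(\gamma_3\theta^2-\theta\En)g,\\
\tilde g=\frac{\theta g+(1-\sigma)g'+\nu g''}{2\sigma},\qquad
W_g=e^{\theta r}\Big(g(\En)+\tilde g(\En)\frac{xy}{r}\Big).
\end{gather*}
The choice of $\kappa$ gives
\begin{equation}\label{eq:eig}
\Lb e^{-\kappa\En}=-\Lambda(\theta)e^{-\kappa\En}.
\end{equation}

\begin{Lemma}\label{lem:avg}
Fix $g$, $\theta$ and $E>0$. Uniformly on $\{\En\le E\}$ as $r\to\infty$,
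\[
W_g=e^{\theta r}\big(g+O(r^{-1/2})\big),\qquad |\nabla W_g|=O(e^{\theta r}),\qquad \LL W_g=e^{\theta r}\big(\Lb g+O(r^{-1/2})\big).
\]
\end{Lemma}

\begin{proof}
On this set $x$ and $r-w$ are bounded, and $y^2=2r(r-w)+O(1)$. Put $\Delta=\En-2\zeta$. Then
\[
x^2=\sigma(\En-\Delta),\qquad y^2/r=\En+\Delta+O(r^{-1}).
\]
Up to errors $O(r^{-1})$, we also have $\Gamma(r)=\gamma_3$, $\Gamma(\En)=\nu(\En-\Delta)$ and $\Gamma(r,\En)=0$. Hence \eqref{eq:LrE} gives
\begin{align*}
e^{-\theta r}\LL(e^{\theta r}g)&=\big(\gamma_3\theta^2-\theta(\En+\Delta)\big)g+\big(\nu-\sigma(\En-\Delta)-(\En+\Delta)\big)g'+\nu(\En-\Delta)g''+O(r^{-1})\\
&=\Lb g-2\sigma\Delta\,\tilde g+O(r^{-1}).
\end{align*}

The function $Y=xy/r$ and its gradient are $O(r^{-1/2})$, which gives the first two claims. Since $\LL(xy)=\sigma y^2-x^2w-axy$,
\[
\LL Y=\sigma y^2/r-x^2+O(r^{-1/2})=2\sigma\Delta+O(r^{-1/2}).
\]
Both $\LL(e^{\theta r}\tilde g)$ and $\nabla(e^{\theta r}\tilde g)$ are $O(e^{\theta r})$. Therefore $\LL(e^{\theta r}\tilde gY)=e^{\theta r}(2\sigma\Delta\tilde g+O(r^{-1/2}))$, and the terms in $\Delta$ cancel.
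\end{proof}

\subsection{The Corrector near the Negative Axis}
Near the negative axis $\En$ is large while $D$ may vanish. Here we use the hyperbolic instability. Set
\[
\omega=\sqrt{\sigma r},\qquad s=\omega^{1/2}x+\sigma\omega^{-1/2}y,\qquad \ell(s)=\tfrac12\log(1+s^2/\gamma_1),
\]
so that $s$ is the unstable coordinate, scaled to match the noise. Let
\[
\chi=\eta(1+2w/r),\qquad \psi=\chi\,\omega^{-1}\ell(s),\qquad \Theta=\omega^{-1/6}(1+D)^{5/6}.
\]
Thus $\chi=1$ for $w\le-r/2$, and $\chi=0$ for $w\ge0$. Note that $\omega\ge\sqrt\sigma$, and that $\Theta/(1+D)\to0$ as $|X|\to\infty$.

\begin{Lemma}\label{lem:psi}
On $\RR^3$,
\[
0\le\psi\le C\log(2+|x|),\qquad |\nabla\psi|\le C\omega^{-1/2}(1+D)^{1/3},\qquad \LL\psi\ge\tfrac12\chi-C\Theta .
\]
\end{Lemma}

\begin{proof}
We may assume that $w\le0$. For each fixed $\alpha$, the function $\omega^\alpha$ does not depend on $x$, and it satisfies $\LL\omega^\alpha=O(\omega^\alpha)$ and $\nabla\omega^\alpha=O(\omega^\alpha/r)$. Using $\omega^2=\sigma r$ and $|y|\le C\omega\sqrt D$, we find
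\[
\LL s=\omega s-\sigma\omega^{-1/2}x(r+w)+O\big(\omega^{1/2}(1+D)^{1/2}\big).
\]
Since $y^2/r\le\min(D,r)$,
\[
0<r+w=\frac{1+y^2}{r-w}\le1+\frac{y^2}r\le C\omega^{4/3}(1+D)^{1/3}.
\]
Thus $\LL s=\omega s+O(\omega\Theta)$.

Next, $s_x=\omega^{1/2}$. Substituting $\omega^{1/2}x=s-\sigma\omega^{-1/2}y$ in the other two derivatives shows that $|s_y|+|s_w|\le C(1+|s|)$. We also have $|\ell'|\le C/(1+|s|)$, $|\ell''|\le C/(1+s^2)$, and
\[
s\ell'+\gamma_1\ell''=\frac{s^4+\gamma_1^2}{(s^2+\gamma_1)^2}\ge\frac12 .
\]
It follows that
\[
\LL\ell(s)\ge\tfrac12\omega-C\omega\Theta,\qquad |\nabla\ell(s)|\le C\omega^{1/2}.
\]

Finally, $f=\chi/\omega$ satisfies $|\LL f|\le C(1+|x|)/\omega$ and $|\nabla f|\le C/\omega$, while
\[
\ell(s)\le C\log(2+\omega+|x|)\le C\omega^{1/2}(1+D)^{1/3}.
\]
These bounds give the first two claims. They also show that $\ell(s)\LL f$ and $\Gamma(f,\ell(s))$ are $O(\Theta)$, which gives the third.
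\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
\textbf{Step 1.} Let $U_0=\theta r+\varepsilon\En$. By \eqref{eq:LrE} and $\varepsilon\gamma_1/\sigma^2\le1/2$,
\[
\QQ(U_0)\le C_0-\varepsilon D/2
\]
for some $C_0>0$. Put $N=2(C_0+\Lambda+2)$ and $V_2=\exp(U_0-N\psi)$. Since $|\nabla U_0|\le C(1+|x|)$, Lemma~\ref{lem:psi} shows that $\Gamma(U_0,\psi)$ and $\Gamma(\psi)$ are $O(\Theta)$. Hence, outside a compact set,
\[
\frac{\LL V_2}{V_2}\le C_0+1-\frac{\varepsilon D}4-\frac N2\chi .
\]
Where $\chi<1$ we have $r+w>r/2$. There $r-w\le2+2y^2/r$, and so $\En\le2+CD$. Consequently there are $E_0,C_1>0$ such that, outside a compact set,
\begin{equation}\label{eq:V2}
(\LL+\Lambda)V_2\le-V_2\ \text{ on }\{\En\ge E_0\},\qquad (\LL+\Lambda)V_2\le C_1V_2\ \text{ on }\{\En\le E_0\}.
\end{equation}

\textbf{Step 2.} Choose $\delta>0$ with
\[
\delta C_1e^{\varepsilon E_0}<(\Lambda(\theta)-\Lambda)e^{-\kappa E_0}.
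\]
For $E_1>E_0$, let $g=e^{-\kappa\En}\eta(\En-E_1)$. On $[E_1,E_1+1]$ we have $|(\Lb+\Lambda)g|\le C(1+E_1)e^{-\kappa E_1}$, with $C$ independent of $E_1$. Fix $E_1$ so that this is at most $\delta/2$, and set
\[
V=W_g+\delta V_2 .
\]

On $\{\En\ge E_1+1\}$ we have $W_g=0$, and \eqref{eq:V2} applies directly. On $\{\En\le E_1+1\}$, leaving compact sets means that $r\to\infty$. There $w>0$ and $V_2=e^{\theta r+\varepsilon\En}$. By Lemma~\ref{lem:avg}, \eqref{eq:eig} and \eqref{eq:V2},
\[
e^{-\theta r}(\LL+\Lambda)V\le O(r^{-1/2})+
\begin{cases}
-(\Lambda(\theta)-\Lambda)e^{-\kappa E_0}+\delta C_1e^{\varepsilon E_0},&\En\le E_0,\\
-\delta/2,&E_0\le\En\le E_1+1 .
\end{cases}
\]
This is negative for large $r$.

Lemma~\ref{lem:avg} also gives $\delta V_2/2\le V\le CV_2$ outside a compact set. Since $\En\ge\zeta$ and $0\le\psi\le C\log(2+|x|)$, the bounds \eqref{eq:Vbounds} hold there. We finish by modifying $V$ on a compact set so that $V\geq 1$.
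\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) when $\gamma_2+\gamma_3>0$]
We have $|X|\le|x|+r+\rho$, $r\le|X|+1+\rho$ and $\En\le2r+\zeta$. For small $\varepsilon$, \eqref{eq:Vbounds} therefore gives
\[
ce^{\theta|X|}\le V\le Ce^{\theta'|X|+x^2}.
\]
Now apply Proposition~\ref{prop:harris}.
\end{proof}

\subsection{Sharpness of the Tail Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(a)]
For $\theta<\theta_*$, Chebyshev's inequality gives $\mu(|X|>R)\le Ce^{-\theta R}$. It remains to prove that $\mu(z>R)\ge ce^{-\theta R}$ for each $\theta>\theta_*$ and all large $R$.

Fix such a $\theta$ and let $g=e^{-\kappa\En}-\delta$. By \eqref{eq:eig},
\[
\Lb g=|\Lambda(\theta)|e^{-\kappa\En}+\delta\theta(\En-\gamma_3\theta).
\]
This is positive on $[0,\infty)$ if $\delta\in(0,1)$ is small. Fix such a $\delta$, and choose $E$ with $g(E)<0$. Let $\DD=\{\En\le E,\ r\ge R_0\}$. By Lemma~\ref{lem:avg}, for $R_0$ large we have $\LL W_g>0$ on $\DD$, and $W_g<0$ on $\DD\cap\{\En=E\}$. Hence $W_g\le M-1$ on $\partial\DD$, for some $M$. On the other hand, $W_g\to\infty$ along the positive $z$-axis.

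Take a smooth convex function $H$ with $H=0$ on $(-\infty,M]$ and $0<H'\le1$ on $(M,\infty)$. Then $F=H(W_g)\mathbf 1_\DD$ is smooth on $\RR^3$, and $|F|+|\nabla F|\le Ce^{\theta r}$. Moreover $\LL F\ge0$ everywhere, and $\LL F>0$ on a nonempty open set.

The function $\eta(r-R)F$ has compact support, and $\LL r$ and $\nabla r$ are bounded on $\DD$. Integrating $\LL(\eta(r-R)F)$ against $\mu$ therefore gives
\[
\int\eta(r-R)\,\LL F\,d\mu\le Ce^{\theta R}\,\mu\big(\DD\cap\{R\le r\le R+1\}\big).
\]
Since $\mu$ has full support, the left side is at least some $c>0$ for all large $R$. On $\DD$ we have $z\ge w\ge r-E$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(b)]
Let $U=(y^2+w^2)/(2\gamma_2)$. Since $\gamma_3=0$,
\[
\LL U=1-y^2/\gamma_2,\qquad \Gamma(U)=y^2/\gamma_2,\qquad \QQ(U)=1 .
\]
Given $p\in(0,1)$, apply Proposition~\ref{prop:V} with $\theta$ so large that we may take $\Lambda=2/(1-p)$. By convexity, outside a compact set,
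\[
\QQ\big(pU+(1-p)\log V\big)\le p-(1-p)\Lambda\le-1 .
\]
Proposition~\ref{prop:harris}, applied to $e^{pU}V^{1-p}$, gives $\int e^{pU}d\mu<\infty$.

Now suppose that $\int e^Ud\mu<\infty$. Let $F_j(u)=\int_0^ue^t\eta(t/j-1)\,dt$. Then
\[
\LL F_j(U)=e^U\Big(\eta(U/j-1)+\eta'(U/j-1)\frac{y^2}{j\gamma_2}\Big).
\]
The last term is supported in $\{j\le U\le2j\}$, where $y^2/\gamma_2\le4j$. Thus $F_j(U)$ and $\LL F_j(U)$ are bounded, and integration against $\mu$ yields
\[
\int_{\{U\le j\}}e^Ud\mu\le C\int_{\{U\ge j\}}e^Ud\mu .
\]
Letting $j\to\infty$ gives a contradiction.
\end{proof}

\subsection{Noise in the Convection Variable Only}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) when $\gamma_2=\gamma_3=0$]
Here $d(y^2+w^2)=-2y^2dt$. We may therefore work on the invariant set $\{y^2+w^2\le y_0^2+w_0^2\}$, with constants depending on it.

Let $h=1/(1+x^2)$ and $f=xh$. On this set $\LL f$ is bounded, and $-\sigma xh'+\gamma_1h''\le Cxf-2\gamma_1$. Hence
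\begin{align*}
\LL(fyw)&=xf(y^2-w^2)+(\LL f-f)yw\le-xfw^2+C(y^2+|yw|),\\
\LL(hw^2)&=(\sigma yh'-\sigma xh'+\gamma_1h'')w^2+2fyw\le(Cxf-2\gamma_1)w^2+C|yw| .
\end{align*}
For small $\delta>0$, Young's inequality gives $\LL(fyw+\delta hw^2)\le-\delta\gamma_1w^2+Cy^2$. For small $\varepsilon>0$, the function
\[
Z=y^2+w^2+\varepsilon(fyw+\delta hw^2)
\]
is then comparable to $y^2+w^2$ and satisfies $\LL Z\le-cZ$. Thus $\E(y_t^2+w_t^2)\le Ce^{-ct}$.

Let $\tilde x$ be a stationary solution of $d\tilde x=-\sigma\tilde x\,dt+\sqrt{2\gamma_1}\,dB_1$. Then $\frac d{dt}(x-\tilde x)=-\sigma(x-\tilde x)+\sigma y$. So $X_t-(\tilde x_t,0,\rho)$ decays exponentially in $L^2$. The measure $\mu_0$ is invariant and attracts every initial condition, so it is the only invariant probability measure.
\end{proof}

\section{Recurrence and Transience without Convective Forcing}\label{sec:rec}

In this section $\beta=\gamma_1=0$. Put $\gamma_*=\sigma\gamma_2/a$, so that the threshold in Theorem~\ref{thm:main}(ii) is $\gamma_*=\gamma_3$.

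\subsection{An Exact Identity}
Equations \eqref{eq:Ln} and \eqref{eq:LG} now read
\[
\LL n=2\sigma\zeta,\qquad \Gamma(n)=\gamma_3,\qquad \LL G=2\gamma_2-4an\zeta-4\zeta^2 .
\]
With $u=n+\sigma\zeta/a$, define
\begin{equation}\label{eq:S}
S=n^2+\frac\sigma aG=u^2+\frac\sigma av^2+\frac\sigma{a^2}\zeta^2 .
\end{equation}
The second expression shows that $S\to\infty$ as $|X|\to\infty$. The terms in $n\zeta$ cancel in $\LL S$, and we obtain
\begin{equation}\label{eq:LS}
\LL S=2(\gamma_3+\gamma_*)-\frac{4\sigma}a\zeta^2,\qquad \Gamma(S)=4\gamma_3u^2+4\gamma_*\frac\sigma av^2 .
\end{equation}

\subsection{Null Recurrence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) when $\gamma_*\le\gamma_3$]
Necessarily $\gamma_3>0$. Since $dn=x^2dt+\sqrt{2\gamma_3}\,dB_3$,
\begin{equation}\label{eq:nBM}
n_t\ge n_0+\sqrt{2\gamma_3}\,B_3(t).
\end{equation}
An invariant probability measure would therefore give mass at least $1/2$ to $\{n>K\}$ for every $K$. So there is none, as was already shown in \cite{FGH}.

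We next find $\Phi$ such that $\Phi\to\infty$ as $|X|\to\infty$ and $\LL\Phi\le0$ outside a ball. If $\gamma_*=\gamma_3$, then $\Gamma(S)=4\gamma_3(S-\sigma\zeta^2/a^2)$. Hence
\[
\LL\log S=\frac{S\LL S-\Gamma(S)}{S^2}=-\frac{4\sigma\zeta^2}{aS^2}\Big(S-\frac{\gamma_3}a\Big),
\]
and we take $\Phi=\log S$.

If $\gamma_*<\gamma_3$, choose $\varepsilon>0$ with
\[
d:=2(\gamma_3+\gamma_*)+2\varepsilon(\gamma_2+\gamma_3)<4\gamma_3,
\]
and let $S_\varepsilon=S+\varepsilon(y^2+w^2)$. Then $\LL S_\varepsilon=d-2\varepsilon y^2-4\sigma\zeta^2/a$. This is negative unless $(x,y)$ lies in a fixed bounded set. For $(x,y)$ in that set, as $|w|\to\infty$,
\[
\frac{\Gamma(S_\varepsilon)}{S_\varepsilon}\ge\frac{\gamma_3(\partial_wS_\varepsilon)^2}{S_\varepsilon}\longrightarrow4\gamma_3(1+\varepsilon)>d .
\]
So we may take $\Phi=\log S_\varepsilon$.

Apply Lemma~\ref{lem:super}(b) with $\DD=\{|X|\ge R\}$ and $R$ large. Almost every path that never enters $\{|X|\le R\}$ is bounded. By \eqref{eq:nBM}, almost every path is unbounded. Hence this ball is reached almost surely from every point. By the Markov property, it is visited at arbitrarily large times.

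Finally, let $\gamma_2>0$ and let $\OO$ be a nonempty open set. Apply Lemma~\ref{lem:01} and Lemma~\ref{lem:acc}(b), with $\KK$ the ball and $\Ev$ the event of visiting $\OO$. We find that $\OO$ is reached almost surely from every point, and therefore at arbitrarily large times.
\end{proof}

\subsection{Transience}
For a negative power of $S$, the term $\zeta^2$ in \eqref{eq:LS} has the wrong sign. We compensate for it with the dissipation of the oscillator.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) when $\gamma_*>\gamma_3$]
Choose $p>0$ with $\delta_0:=2\gamma_*-2\gamma_3-4p\gamma_3>0$, and let $m=2p+3$. We work on $\DD=\{n\ge K\}$. The level $K\geq1$ will be increased as needed, and constants do not depend on it.

\textbf{Step 1.} Let $J=1+G-xv/\sigma$. By \eqref{eq:Lxv}, $\LL(xv)=\sigma v^2-axv-2\sigma\zeta(n+\zeta)$, and so
\[
\LL J=2\gamma_2-v^2-(4a-2)n\zeta-2\zeta^2+\frac a\sigma xv .
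\]
By \eqref{eq:elem}, for $K$ large,
\[
1+G/2\le J\le1+2G,\qquad \LL J\le2\gamma_2-G/2,\qquad \Gamma(J)\le CG .
\]
Hence $\LL J^2\le C-J^2/4$. Moreover $\LL n^{-m}\le Cn^{-m-2}$. We also have $\Gamma(n^{-m},J^2)\le0$, because $\partial_wJ=2\zeta\ge0$. Thus
\begin{equation}\label{eq:J}
\LL(n^{-m}J^2)\le n^{-m}(C_1-J^2/8).
\end{equation}

\textbf{Step 2.} On $\DD$ we have $S\ge n^2$, $\zeta\le J/n$ and $\Gamma(S)\le4\gamma_3S+CG$. So \eqref{eq:LS} gives
\begin{equation}\label{eq:Sp}
\LL S^{-p}=-pS^{-p-1}\Big(\LL S-(p+1)\frac{\Gamma(S)}S\Big)\le-p\delta_0S^{-p-1}+Cn^{-m-1}J^2 .
\end{equation}
Set $\Phi=S^{-p}+n^{-m}J^2$. Adding \eqref{eq:J} and \eqref{eq:Sp}, we get, for $K$ large,
\[
\LL\Phi\le-p\delta_0S^{-p-1}+n^{-m}(C_1-J^2/16).
\]
If $J^2\ge32C_1$, the last term is at most $-n^{-m}J^2/32$. Otherwise $G$ is bounded, so $S\le2n^2$ for $K$ large. In that case $n^{-m}(C_1+J^2)\le Cn^{-1}S^{-p-1}$. In both cases, for $K$ large,
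\begin{equation}\label{eq:Phi}
\LL\Phi\le-c\,(S^{-p-1}+n^{-m}J^2)\quad\text{on }\DD .
\end{equation}

\textbf{Step 3.} On $\partial\DD$ we have $\Phi\ge K^{-m}$. Let $\OO=\{n>K,\ \Phi<K^{-m}/2\}$. By Lemma~\ref{lem:super}(a), a solution started in $\OO$ never reaches $\partial\DD$ with probability at least $1/2$. On that event, Lemma~\ref{lem:super}(b) and \eqref{eq:Phi} show that $\Phi(X_t)$ converges and that $\liminf_t\Phi(X_t)=0$. Hence $S(X_t)\to\infty$, and $|X_t|\to\infty$.

The set $\OO$ contains $(0,0,z)$ for all large $z$, and $\gamma_2>0$. By Lemma~\ref{lem:acc}(a), it is accessible from every point. Apply Lemma~\ref{lem:01} with $\Ev=\{|X_t|\to\infty\}$ and $\KK=\{|X|\le j\}$ for $j=1,2,\dots$. Either alternative of that lemma gives $|X_t|\to\infty$.
\end{proof}

A transient system has no invariant probability measure. Indeed, such a measure $\mu$ would satisfy $\mu(\KK)=\PP_\mu(X_t\in\KK)\to0$ for every compact $\KK$.

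\section{Escape to Infinity in the Presence of a Linear Instability}\label{sec:neg}

In this section $b=|\beta|>0$.

\subsection{Escape along the Positive Axis}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
\textbf{Step 1.} We work on $\DD=\{n\ge K\}$ with $K$ large. For $j=1,2$, \eqref{eq:Ln} gives
\[
\LL n^{-j}=-jn^{-j-1}\big(bn+(2\sigma+b)\zeta+c_0\big)+j(j+1)n^{-j-2}(2\nu\zeta+\gamma_3)\le-(jb-C/n)\,n^{-j},
\]
because the terms in $\zeta$ have a negative sum. By \eqref{eq:LG} and \eqref{eq:elem},
\[
\LL G-2bG=-2bv^2-(2b+4a)n\zeta-4\zeta^2+O(n+G/n)\le-cG+Cn .
\]
Furthermore,
\[
\Gamma(G,n)=-\frac{2\gamma_1}{\sigma^2}(xv+nx^2)+2\gamma_3\zeta=O(G).
\]
Combining these estimates, for $K$ large we obtain
\[
\LL(G/n^2)\le-c\,G/n^2+C/n,\qquad \LL(1/n)\le-b/(2n).
\]
Hence $\Phi=G/n^2+C'/n$ satisfies $\LL\Phi\le-c\Phi$ on $\DD$, for a suitable $C'>0$.

\textbf{Step 2.} Start in $\OO=\{n>2K\}$. By Lemma~\ref{lem:super}(a) applied to $1/n$, the solution never reaches $\partial\DD$ with probability at least $1/2$. On that event, Lemma~\ref{lem:super}(c) and \eqref{eq:elem} show that $1/n$, $\zeta/n$ and $v^2/n^2$ decay exponentially in time. By It\^o's formula and \eqref{eq:Ln},
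\[
d(\log n-bt)=O\Big(\frac{1+\zeta}n\Big)dt+dM,\qquad d\av M=\frac{2(2\nu\zeta+\gamma_3)}{n^2}\,dt,
\]
where $M$ is a local martingale. Both the drift and the quadratic variation have finite integrals over $[0,\infty)$. So $e^{-bt}n_t$ converges to some $W\in(0,\infty)$. Since $z=n+\zeta+\rho-1$ and $y=v-x/\sigma$, the event \eqref{eq:axis} occurs.

\textbf{Step 3.} Let $\Ev$ be the event \eqref{eq:axis}, which is invariant under time shifts. Outside the exceptional case, $\OO$ is accessible from every point, by Lemma~\ref{lem:acc}(c). Lemma~\ref{lem:01} shows that $\PP_X(\Ev)>0$ for all $X$. It also shows that, almost surely, either $\Ev$ occurs or the solution eventually stays outside each ball. In both cases $|X_t|\to\infty$.

Now let $\rho=\gamma_2=\gamma_3=0$. The same argument applies to any compact set $\KK$ disjoint from the $x$-axis. It gives $\PP_X(\Ev)>0$ for $X\in\KK$. It also shows that, from any initial condition, almost surely $X_t\notin\KK$ for all large $t$. An invariant probability measure therefore vanishes on every such $\KK$, and so it is carried by the $x$-axis. This axis is invariant, and on it $x$ is an Ornstein--Uhlenbeck process with stationary law $\mathcal N(0,\gamma_1/\sigma)$. Hence $\mu_0$ is the unique invariant probability measure.
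\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Escape through Rotating Orbits}
The second route follows orbits on which the pendulum turns over. Introduce coordinates $(q,k,\varphi)$ by
\[
w=q\cos\varphi,\qquad y=-q\sin\varphi,\qquad k=\frac{\zeta-w}q=\frac{1-n}q .
\]
On $\{x>0,\ k>1\}$ we have $x=\sqrt{2\sigma q(k+\cos\varphi)}$.

Let $k$ range over a compact subset of $(1,\infty)$, and let $q\to\infty$. Then $\nabla k=O(q^{-1/2})$, while $\nabla\log q$ and $\nabla\varphi$ are $O(q^{-1})$. Using \eqref{eq:Ln},
\begin{equation}\label{eq:polar}
\LL\varphi=x+O(1),\qquad \LL\log q=\lambda+O(q^{-1}),\qquad \LL k=f+O(q^{-1}),
\end{equation}
where
\[
\lambda=b\cos^2\varphi-\sin^2\varphi,\qquad f=-2\sigma(k+\cos\varphi)-b\cos\varphi-k\lambda .
\]
Let $\av\cdot$ denote the average in $\varphi$ with respect to the probability density proportional to $(k+\cos\varphi)^{-1/2}$.

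\begin{Lemma}\label{lem:trap}
Let $\sigma<1/3$. There is $b_0$ as in Theorem~\ref{thm:second} such that, for each $b\in(b_0,2-6\sigma)$, there are $1<k_1<k_2$ with
\[
\av f(k_1)>0>\av f(k_2),\qquad \av\lambda>0\ \text{ on }[k_1,k_2].
\]
\end{Lemma}

\begin{proof}
Put $m_j=\av{\cos^j\varphi}$, so that $\av\lambda=(1+b)m_2-1$. The density is a decreasing function of $\cos\varphi$, so $m_1<0$. Integrating the derivative of $\sin\varphi\sqrt{k+\cos\varphi}$ over a period gives $3m_2=1-2km_1$. Substituting this into $\av f$ yields
\begin{equation}\label{eq:fbar}
3\av f=(2-b-6\sigma)(k+m_1)+2(1+b)(k^2-1)m_1 .
\end{equation}
Moreover,
\[
k+m_1=\frac{\int(k+\cos\varphi)^{1/2}d\varphi}{\int(k+\cos\varphi)^{-1/2}d\varphi}\ge c\sqrt{k-1}.
\]
So for $b<2-6\sigma$ we have $\av f>0$ when $k$ is close to $1$. It remains to find $k_2>1$ with $\av f(k_2)<0$ and $\av\lambda>0$ on $(1,k_2]$.

First take $b=b_*:=2-6\sigma>0$. As $k\downarrow1$, the density concentrates at $\varphi=\pi$, and so $m_2\to1$. Choose $k_2$ with $\av\lambda\ge b_*/2$ on $(1,k_2]$. By \eqref{eq:fbar}, $\av f(k_2)<0$. Both $\av\lambda>0$ on $(1,k_2]$ and $\av f(k_2)<0$ persist for $b$ slightly below $b_*$. This defines $b_0$.

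Now suppose that $\sigma<1/6$ and $1<b<2-6\sigma$. Two integrations by parts give
\[
\int_0^{2\pi}\frac{\cos2\varphi}{(k+\cos\varphi)^{1/2}}\,d\varphi=\frac14\int_0^{2\pi}\frac{\sin^4\varphi}{(k+\cos\varphi)^{5/2}}\,d\varphi>0 .
\]
Thus $m_2>1/2$, and $\av\lambda>(b-1)/2>0$ for every $k>1$. It follows that $\av f\le b-2\sigma(k-1)$, which is negative for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Take $k_1,k_2$ from Lemma~\ref{lem:trap}. We work on
\[
\DD=\{x>0,\ k_1\le k\le k_2,\ q\ge R_0\},
\]
with $R_0$ large.

\textbf{Step 1.} Given $p\ge0$ and a smooth function $h(k)$, put $F=fh'-p\lambda h$. The equation
\[
\sqrt{2\sigma(k+\cos\varphi)}\,\partial_\varphi\tilde h=\av F-F
\]
has a smooth solution $\tilde h(k,\varphi)$ that is periodic in $\varphi$, by the definition of $\av\cdot$. Set $\Phi_{p,h}=q^{-p}(h+q^{-1/2}\tilde h)$. By \eqref{eq:polar} and the gradient bounds preceding it,
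\begin{equation}\label{eq:rot}
\LL\Phi_{p,h}=q^{-p}\big(\av fh'-p\av\lambda h+O(q^{-1/2})\big)\quad\text{on }\DD .
\end{equation}

\textbf{Step 2.} Let $\Phi_1=\Phi_{1/4,1}$. For $R_0$ large, $\Phi_1$ is comparable to $q^{-1/4}$, and \eqref{eq:rot} gives $\LL\Phi_1\le-c\Phi_1$.

Choose a smooth $h\ge0$ with $h(k_1)=h(k_2)=1$ as follows. It decreases to zero in a small neighborhood of $k_1$, increases from zero in a small neighborhood of $k_2$, and vanishes in between. By Lemma~\ref{lem:trap} we can arrange that $\av fh'\le0$. Then $\LL\Phi_{0,h}\le Cq^{-1/2}$. For $R_0$ large, the function $\Phi=\Phi_1+\Phi_{0,h}$ therefore satisfies
\[
\LL\Phi\le0,\qquad h(k)+\tfrac12q^{-1/4}\le\Phi\le h(k)+2q^{-1/4}\quad\text{on }\DD .
\]
In particular, $\Phi\ge\frac12R_0^{-1/4}$ on $\partial\DD$. Let $\OO$ be the set of interior points of $\DD$ at which $\Phi<\frac14R_0^{-1/4}$. It is open and nonempty. By Lemma~\ref{lem:super}(a), a solution started in $\OO$ never reaches $\partial\DD$ with probability at least $1/2$.

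\textbf{Step 3.} On that event, Lemma~\ref{lem:super}(c) applied to $\Phi_1$ shows that $q_t$ grows at least exponentially. So does $x_t\ge c\sqrt{q_t}$. By \eqref{eq:polar}, the continuous lift of the angle has drift $x+O(1)$, and its martingale part has bounded quadratic variation. Hence $\varphi_t\to\infty$. Since $z=\rho+q\cos\varphi$, we obtain \eqref{eq:second}.

If $\gamma_1>0$ and $\gamma_2+\gamma_3>0$, the transition probabilities have full support. Then $\OO$ is accessible from every point, which gives the last assertion.
\end{proof}

\end{document}
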